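\documentclass[10pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\AA{\mathcal A}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\OO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\title[Exceptional collections on the Beauville surface]{A short classification of exceptional collections of line bundles on the Beauville surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkin and Shinder found six exceptional collections of four line bundles on the
Beauville surface $S$, forming two helices, and stated that up to a twist there are no others.
Their argument covers a subgroup $P\subset \Pic(S)$, which they took to be the whole Picard group.
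We give a short proof of their theorem for $P$ that uses no character tables and no search through torsion twists.
We then classify the collections in all of $\Pic(S)$. There are infinitely many of them,
so the restriction to $P$ cannot be removed.

\medskip

Keywords: exceptional collection, toric system, Beauville surface
\end{abstract}

\maketitle

\section{Introduction}

On a surface of general type with $p_g=q=0$, the orthogonal to an exceptional collection of maximal length
can be a \emph{quasi-phantom}, a non-zero admissible subcategory with zero Hochschild homology.
B\"ohning, Graf von Bothmer and Sosna discovered this on the classical Godeaux surface \cite{BBS}.
Alexeev and Orlov then treated Burniat surfaces \cite{AO}, and Galkin and Shinder treated the Beauville surface \cite{GS}.
In each case the main difficulty is to decide which torsion twists turn a numerically exceptional collection
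into an exceptional one.

The Beauville surface is the quotient $S=(C\times C')/G$ of a product of two Fermat quintics by a free
action of $G=(\Z/5)^2$. Let $P\subset\Pic(S)$ be the group of exterior products of $G$-linearized line bundles on
$C$ and $C'$. Its elements are the bundles denoted $\KK(i,j)(\chi)$ in \cite{GS}.
The main result of that paper, Theorem 3.5, says that $S$ carries exactly six exceptional collections of
four line bundles up to a twist. The proof lists the acyclic bundles in $P$ by multiplying character polynomials,
and then tests the possible triples of characters for each numerical type.
Coughlan \cite{Cou} later developed a general method for abelian covers, in which the enumeration is done by computer.

The statement needs one correction. The equality $P=\Pic(S)$ in \cite[Proposition 2.4]{GS} is deduced from
the value $H_1(S,\Z)=(\Z/5)^2$, quoted from \cite{BaC}. Shabalin \cite{Sh} has since shown that
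$H_1(S,\Z)=(\Z/5)^3$, so $P$ has index $5$. We show that
\emph{the theorem is false if it is read as a statement about all line bundles on $S$}.
We prove it in full for $P$, that is, for all the bundles considered in \cite{GS} (Theorem \ref{main}),
and we prove the correct statement for $\Pic(S)$ (Theorem \ref{all}).

Our proof rests on two observations. A linearized line bundle on the Fermat quintic is described by its degree and
three residues modulo $5$. The first observation is that acyclicity on $S$ forces the three residues into one of
three intervals. This gives all the acyclic bundles of $P$ at once (Lemma \ref{acyclic}).
The second is that an exceptional collection must visit the three intervals in cyclic order.
This replaces the search through characters. It also explains why the six collections lie in one torsion-free
lattice, which was left unexplained in \cite[Remark 3.6]{GS}.

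The description of linearized bundles by residues is standard for weighted projective lines \cite{GL}.
Toric systems are due to Hille and Perling \cite{HP}. The use of the K\"unneth formula, of the square roots of the
canonical classes and of helices follows \cite{GS}. The idea of building collections from
invariant but non-linearizable bundles on the two factors is due to Lee and Shabalin \cite{LS}, who applied it to other groups.
We have not seen its consequence for the Beauville surface recorded.

\section{The Beauville surface and its line bundles}

\subsection{Linearized line bundles on the Fermat quintic}

We work over $\C$ and write Picard groups additively. Let $\zeta$ be a primitive fifth root of unity.
The generators $g_1,g_2$ of $G$ act on the genus $6$ curves
\[
C=\{x_1^5+x_2^5+x_3^5=0\},\qquad C'=\{y_1^5+y_2^5+y_3^5=0\}
\]
as in \cite{GS}:
\begin{equation}\label{action}
\begin{aligned}
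g_1\cdot x&=(\zeta x_1:x_2:x_3), &\qquad g_1\cdot y&=(\zeta^2y_1:\zeta^4y_2:y_3),\\
g_2\cdot x&=(x_1:\zeta x_2:x_3), &\qquad g_2\cdot y&=(\zeta y_1:\zeta^3y_2:y_3).
\end{aligned}
\end{equation}
The two actions differ by an automorphism of $G$. Everything in this subsection therefore applies to $C'$ as well,
with primes added to the notation.

Let $D_k\subset C$ be the line section $x_k=0$, with the index $k$ read modulo $3$.
The fibres of $C\to C/G=\P^1$ are the free orbits and the three divisors $5D_k$.
By Hilbert's Theorem 90, the group $\Pic^G(C)$ of linearized line bundles is the group of invariant divisors
modulo divisors of invariant functions. Hence
\[
\Pic^G(C)=\langle D_1,D_2,D_3\mid 5D_1=5D_2=5D_3\rangle .
\]
A class $M=\sum a_kD_k$ is thus determined by its degree $5\sum a_k$ and its \emph{residues}
$(a_1,a_2,a_3)\in(\Z/5)^3$. There are $25$ classes of degree zero. They must be the $25$ linearizations
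of $\OO_C$, and we identify them with the character group $\widehat G$.
Invariant local sections of $M$ are functions on $\P^1$ with a pole of order at most $\lfloor a_k/5\rfloor$
at the $k$-th branch point. Therefore
\begin{equation}\label{floor}
H^*(C,M)^G=0\quad\Longleftrightarrow\quad \sum_k\lfloor a_k/5\rfloor=-1 .
\end{equation}

Put $F=2(D_1+D_2+D_3)-5D_1$. This is a linearization of $\OO_C(1)$ with residues $(2,2,2)$, and
\[
2F=K_C,\qquad 3F=D_1+D_2+D_3,\qquad 5F=5D_k ,
\]
where the first equality is the Hurwitz formula. As $\Pic^G(C)$ has no $2$-torsion,
$F$ is the only square root of $K_C$ in this group.

\subsection{Line bundles on the Beauville surface}

The diagonal action of $G$ on $T=C\times C'$ is free, and $S=T/G$ has $p_g=q=0$ and $b_2=2$
\cite[Chapter X, Exercise 4]{Bea}. Pull-back embeds $\Pic^G(C)$ and $\Pic^G(C')$ into $\Pic^G(T)=\Pic(S)$,
and identifies their subgroups $\widehat G$. Computing on $T$, we get
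\[
F^2=F'^2=0,\qquad F\cdot F'=5\cdot 5/25=1,\qquad K_S=2F+2F'.
\]
So $F$ and $F'$ span a unimodular lattice of rank $b_2$, and every $L\in\Pic(S)$ equals $iF+jF'$ modulo torsion.
We call $(i,j)$ the \emph{bidegree} of $L$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(L)=(i-1)(j-1).
\end{equation}
As in \cite{GS}, we write $\KK(i,j)$ for the line bundle $iF+jF'$. We set
\[
P=\Pic^G(C)+\Pic^G(C')=\widehat G\oplus\Z F\oplus\Z F'.
\]
For $L\in P$ of bidegree $(i,j)$, let $r(L)$ be the residues of $L-jF'\in\Pic^G(C)$, and let $r'(L)$ be the residues of
$L-iF\in \Pic^G(C')$. Both $r$ and $r'$ are homomorphisms $P\to(\Z/5)^3$.

\begin{lemma}\label{weights}
In $\widehat G$ we have
\begin{equation}\label{rel}
F-D_k=D'_{k+2}-D'_{k+1},\qquad F'-D'_k=2(D_{k+1}-D_{k+2}).
\end{equation}
The representation $H^*(C,F)$ is the sum of the six characters $D'_k-D'_l$, $k\ne l$.
The representation $H^*(C',F')$ is the sum of the six characters $2(D_k-D_l)$, $k\neq l$.
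\end{lemma}

\begin{proof}
By \eqref{action}, the functions $y_1/y_3$ and $y_2/y_3$ transform in the same way as $x_1^2x_2/x_3^3$ and $x_1^4x_2^3/x_3^7$.
Hence $r(D'_1-D'_3)=(2,1,2)$ and $r(D'_3-D'_2)=(1,2,2)$, and so $r(D'_2-D'_1)=(2,2,1)$.
This is the first formula. It implies the second:
\[
F'-D'_k=2(D'_{k+1}-D'_k)-2(D'_k-D'_{k+2})=2(F-D_{k+2})-2(F-D_{k+1}).
\]
The space $H^0(C,F)$ has the basis $x_1,x_2,x_3$. The section $x_k$ has divisor $D_k$, so it spans the character $F-D_k$.
Since $2F=K_C$, Serre duality shows that $H^1(C,F)$ is the sum of the three opposite characters.
The same argument applies to $C'$.
\end{proof}

\section{Exceptional collections of line bundles}

\subsection{Toric systems and helices}

A line bundle is \emph{acyclic} if all its cohomology vanishes. Since $p_g=q=0$, a sequence of line bundles
$E_0,E_1,E_2,E_3$ on $S$ is exceptional exactly when $E_k-E_l$ is acyclic for all $k<l$.
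It is \emph{numerically exceptional} if these differences have $\chi=0$.

The rule $E_{k+4}=E_k-K_S$ extends the sequence to a \emph{helix}, and any four consecutive terms form a \emph{spire}.
The differences
\[
A_k=E_{k-1}-E_k\quad (k\in\Z/4),\qquad A_1+A_2+A_3+A_4=K_S,
\]
determine the sequence up to a twist. Following \cite{HP}, we call $(A_1,A_2,A_3,A_4)$ its \emph{toric system}.
Passing to the next spire rotates the toric system.

By Serre duality, $L$ is acyclic if and only if $K_S-L$ is. So the sequence is exceptional if and only if every
sum of one, two or three cyclically consecutive $A_k$ is acyclic. This condition is invariant under rotation.
The same holds for numerical exceptionality, with $\chi=0$ in place of acyclicity.

\begin{lemma}\label{numerical}
A sequence of four line bundles is numerically exceptional if and only if, after a rotation,
its toric system has bidegrees
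\[
(1,c),\quad(d,1),\quad(1,-c),\quad(-d,1)\qquad\text{with } cd=0 .
\]
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{RR}. For necessity we use the identity
$\chi(A+B)=\chi(A)+\chi(B)+A\cdot B-1$. It gives $A_k\cdot A_{k+1}=1$ and $A_k\cdot(A_{k+1}+A_{k+2})=1$,
so $A_k\cdot A_{k+2}=0$.

By \eqref{RR}, each of the four bidegrees has an entry $1$. If $A_k$ has bidegree $(1,c)$, then $A_{k+2}$ has
bidegree $t(1,-c)$, where either $t=1$ or $(t,c)=(-1,1)$. The case of bidegree $(d,1)$ is symmetric.
So each pair $A_k,A_{k+2}$ has bidegrees of the form $(1,\pm c)$ or $(\pm d,1)$.
The total is $(2,2)$, so there is one pair of each form. Finally, $1=A_1\cdot A_2=1+cd$.
\end{proof}

\subsection{Acyclic line bundles and the six collections}

For a subset $J\subset\{1,2,3\}$ put $D_J=\sum_{k\in J}D_k$.
By \eqref{RR}, an acyclic class has bidegree $(i,1)$ or $(1,j)$.

\begin{lemma}\label{acyclic}
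1. The acyclic classes $L\in P$ of bidegree $(i,1)$ form three families:
\[
\begin{array}{llll}
R_0:&\ L=F'+D_J,&\quad r(L)\in\{0,1\}^3,&\quad i=|J|;\\
R_1:&\ L=F'+F,&\quad r(L)=(2,2,2),&\quad i=1;\\
R_2:&\ L=F'-F+D_J,&\quad r(L)\in\{3,4\}^3,&\quad i=|J|-1.
\end{array}
\]

2. The acyclic classes in $P$ of bidegree $(1,j)$ are
\[
F,\qquad F+F'+\sum_k\eps_kD'_k\quad(\eps_k\in\{-1,0,1\}),\qquad F+2F'.
\]
\end{lemma}

\begin{proof}
In the first case write $L=F'+M$, where $M=5nF+\sum a_kD_k$ and $0\le a_k\le4$. Put $e=2$.
The K\"unneth formula and Lemma \ref{weights} give an isomorphism of ungraded spaces
\[
H^*(S,L)=\bigl(H^*(C,M)\otimes H^*(C',F')\bigr)^G\cong\bigoplus_{k\ne l}H^*\bigl(C,M+e(D_k-D_l)\bigr)^G .
\]
In the second case the same holds with the two curves exchanged and $e=1$.
By \eqref{floor}, $L$ is acyclic if and only if
\[
n+\Bigl\lfloor\frac{a_k+e}5\Bigr\rfloor+\Bigl\lfloor\frac{a_l-e}5\Bigr\rfloor=-1\qquad\text{for all }k\ne l .
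\]
Any two values of $k$ can be paired with the same $l$, so the first floor must be independent of $k$.
Likewise the second must be independent of $l$. The condition therefore says that $a_1,a_2,a_3$ all lie in the same one of the intervals
\[
[0,e),\qquad[e,5-e),\qquad[5-e,5),
\]
and that $n=0,-1,-2$ respectively. For $e=2$ the intervals are $\{0,1\}$, $\{2\}$, $\{3,4\}$, and for $e=1$ they are
$\{0\}$, $\{1,2,3\}$, $\{4\}$. Substituting $\sum D_k=3F$ and $\sum D'_k=3F'$ gives the two lists.
\end{proof}

\begin{lemma}\label{steps}
Let $A\in P$ be acyclic.

1. If $A$ has bidegree $(1,0)$, then some entry of $r(A)$ equals $2$.

2. If $A$ has bidegree $(0,1)$, then $r'(A)$ is $(2,2,2)$ or a permutation of $(1,2,3)$.
\end{lemma}

\begin{proof}
In the first case Lemma \ref{acyclic}(2) shows that either $A=F$, or $\eps$ is a permutation of $(-1,0,0)$ or $(1,-1,-1)$.
Thus $A=F+m(F'-D'_k)$ for some $k$, with $m=0$, $1$ or $-2$. By \eqref{rel}, the $k$-th entry of $r(A)$ is $2$.

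In the second case Lemma \ref{acyclic}(1) and \eqref{rel} show that either $A=F'$ or $A=F'-F+D_k=F'+D'_{k+1}-D'_{k+2}$.
\end{proof}

\begin{theorem}[Galkin--Shinder]\label{main}
Up to a common twist, there are exactly six exceptional collections of four line bundles from $P$.
They are listed below, with the labels of \cite{GS} and with their toric systems:
\[
\begin{array}{lll}
(I_1)&\OO,\ \KK(-1,0),\ \KK(0,-1),\ \KK(-1,-1)&(F,\,F'-F,\,F,\,F'+F)\\
(IV_1)&\OO,\ \KK(1,-1),\ \KK(0,-1),\ \KK(-1,-2)&(F'-F,\,F,\,F'+F,\,F)\\
(I_{-1})&\OO,\ \KK(-1,0),\ \KK(-2,-1),\ \KK(-3,-1)&(F,\,F'+F,\,F,\,F'-F)\\
(IV_{-1})&\OO,\ \KK(-1,-1),\ \KK(-2,-1),\ \KK(-1,-2)&(F'+F,\,F,\,F'-F,\,F)\\[3pt]
(I_0)&\OO,\ \KK(-1,0),\ \KK(-1,-1),\ \KK(-2,-1)&(F,\,F',\,F,\,F')\\
(II_0)&\OO,\ \KK(0,-1),\ \KK(-1,-1),\ \KK(-1,-2)&(F',\,F,\,F',\,F).
\end{array}
\]
Up to twists, the first four are the consecutive spires of one helix $\HH_1$, and the last two are those of a second helix $\HH_2$.
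\end{theorem}

\begin{proof}
The six toric systems are the rotations of
\begin{equation}\label{answer}
(F,\;F'+dF,\;F,\;F'-dF),\qquad |d|\le1 .
\end{equation}
For \eqref{answer}, each difference $E_k-E_l$ with $0\le k<l\le3$ is $F$ or $F'+iF$ with $-1\le i\le3$.
These classes appear in Lemma \ref{acyclic}, because $D_\emptyset=0$ and $D_{\{1,2,3\}}=3F$.
So the six collections are exceptional.

Conversely, take an exceptional collection in $P$ and rotate its toric system as in Lemma \ref{numerical}.
We show that it has the form \eqref{answer}.

\medskip

{\bf Step 1: $c=0$.} Otherwise $d=0$, and after rotating by two places if necessary we have $c<0$.
By Lemma \ref{acyclic}(2), $A_1=F+F'+\sum\eps_kD'_k$ with $\sum\eps_k\le-2$, so every $\eps_k$ is $-1$ or $0$.
The class $A_1+A_2$ has bidegree $(1,c+1)$, so it is either $F$ or $F+F'+\sum\eta_kD'_k$ with $|\eta_k|\le1$.

In the first case the entries $-2-\eps_k$ of $r'(A_2)$ all lie in $\{3,4\}$.
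In the second case they are represented by the integers $\eta_k-\eps_k\in\{-1,0,1,2\}$, whose sum is $1$.
Then no entry is $3$, and not all entries are $2$. Both cases contradict Lemma \ref{steps}(2).

\medskip

{\bf Step 2: there are no torsion twists.} Now $A_1$ and $A_3$ have bidegree $(1,0)$. Consider the chain of acyclic classes
\[
A_2,\qquad A_1+A_2,\qquad A_1+A_2+A_3,
\]
of bidegrees $(i,1)$ with $i=d,\,d+1,\,d+2$. Each of them lies in one of the families $R_s$, $s\in\Z/3$.
By Lemma \ref{steps}(1), some entry of $r$ increases by $2$ at each step of the chain.
This entry cannot go from $1$ to $3$: a class in $R_0$ with an entry $1$ has $i\ge1$,
and a class in $R_2$ with an entry $3$ has $i\le1$. The remaining possibilities
\[
0\mapsto2,\qquad2\mapsto4,\qquad3\mapsto0,\qquad4\mapsto1
\]
all lead from $R_s$ to $R_{s+1}$.

The chain therefore meets all three families, and $i-s$ is constant modulo $3$ along it.
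In $R_1$ we have $i=s=1$. Hence $|d|\le1$, and $i\equiv s \pmod 3$ throughout the chain.
In $R_0$ and in $R_2$ this congruence says that $3$ divides $|J|$, so $D_J$ is $0$ or $3F$.
All three classes thus lie in $\Z F\oplus\Z F'$. So do all the $A_k$, and their bidegrees give \eqref{answer}.
\end{proof}

\subsection{The remaining line bundles}

The proof of Theorem \ref{main} is complete, and we turn to the line bundles that are not treated in \cite{GS}.
The next lemma follows from Shabalin's computation of $H_1(S,\Z)$ \cite{Sh}.
Since it contradicts \cite[Proposition 2.4]{GS}, we include a direct proof.

\begin{lemma}\label{tau}
There is a class $\tau\in\Pic(S)$ with $5\tau=0$ and $\tau\notin P$.
\end{lemma}

\begin{proof}
Both $C/G$ and $C'/G$ have orbifold fundamental group
$\Delta=\langle a,b\mid a^5=b^5=(ab)^5=1\rangle$. The two covers give surjections $\phi,\phi':\Delta\to G$, and
\[
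\pi_1(T)=\ker\phi\times\ker\phi'\ \subset\ \pi_1(S)=\{(u,v)\in\Delta\times\Delta:\phi(u)=\phi'(v)\}.
\]
Let $H$ be the Heisenberg group of order $125$. It is a non-abelian central extension of $G$ by $\mu_5$.
It has exponent $5$, so $\phi$ and $\phi'$ lift to homomorphisms $\psi,\psi':\Delta\to H$.
The map $(u,v)\mapsto\psi(u)\psi'(v)^{-1}$ sends $\pi_1(S)$ to the centre $\mu_5$, and is therefore a homomorphism.
It is non-trivial on $(aba^{-1}b^{-1},1)\in\pi_1(T)$, because $\psi(a)$ and $\psi(b)$ generate $H$ modulo the centre.
The corresponding $5$-torsion line bundle $\tau$ thus has non-trivial pull-back to $T$.
On the other hand, the torsion subgroup $\widehat G$ of $P$ pulls back trivially.
\end{proof}

\begin{lemma}\label{outside}
Every class $L\in\Pic(S)\setminus P$ with $\chi(L)=0$ is acyclic.
\end{lemma}

\begin{proof}
Assume that $L$ has bidegree $(1,j)$; the other case is symmetric. Since $H^2(T,\Z)$ is torsion-free,
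torsion line bundles on $T$ lie in $\Pic^0(C)\times\Pic^0(C')$. So $L$ pulls back to an exterior product
$N\boxtimes N'$, where $N$ has degree $5=g(C)-1$ and the isomorphism class of $N$ is $G$-invariant.

Suppose that $L$ is not acyclic. By the K\"unneth formula, $h=h^0(N)=h^1(N)$ is positive, and $h\le3$ by Clifford's theorem.
The group $G$ acts on the linear system $|N|=\P^{h-1}$. Lift $g_1$ and $g_2$ to $GL_h(\C)$.
The commutator of the lifts is a scalar $\lambda$. We have $\lambda^5=1$ because their fifth powers are scalars,
and $\lambda^h=1$ by taking determinants. So the lifts commute and have a common eigenvector.
In other words, $|N|$ contains an invariant divisor $D$.

The linearized bundle $L-D$ is then trivial on the fibres of $T\to C'$. It is therefore the pull-back of its direct image,
which lies in $\Pic^G(C')$. Hence $L\in P$, a contradiction.
\end{proof}

\begin{theorem}\label{all}
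A sequence $E_0,E_1,E_2,E_3$ of arbitrary line bundles on $S$ is exceptional if and only if both of the following hold:
\begin{enumerate}
\item its toric system has the bidegrees given in Lemma \ref{numerical}, up to rotation;
\item each difference $E_k-E_l$, $k<l$, that lies in $P$ is listed in Lemma \ref{acyclic}.
\end{enumerate}
In particular, the sequences
\[
0,\qquad -F+\tau,\qquad (n-1)F-F'+2\tau,\qquad (n-2)F-F'+3\tau\qquad(n\in\Z)
\]
are exceptional, and no two of them differ by a twist.
\end{theorem}

\begin{proof}
The criterion combines Lemmas \ref{numerical}, \ref{acyclic} and \ref{outside}.
The displayed sequence satisfies (1) with $c=0$ and $d=-n$. By Lemma \ref{tau}, none of its differences lies in $P$,
so (2) holds as well. The bidegree $(-n,1)$ of $E_1-E_2$ is unchanged by twisting.
\end{proof}

Finally, all these collections give quasi-phantoms.

\begin{proposition}
Let $\AA\subset D^b(S)$ be the orthogonal to an exceptional collection of four line bundles.
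Then $HH_*(\AA)=0$ and $K_0(\AA)\ne0$.
\end{proposition}

\begin{proof}
Hochschild homology is additive in semiorthogonal decompositions \cite[Corollary 7.5]{Kuz}.
We have $HH_*(S)\cong H^*(S,\C)=\C^4$, and each exceptional object contributes one copy of $\C$. Hence $HH_*(\AA)=0$.

Twist the collection so that $E_0=\OO$. If $K_0(\AA)$ were zero, the classes of the $E_k$ would generate $K_0(S)$.
Taking determinants, we would find that $E_1,E_2,E_3$ generate $\Pic(S)$.
This is impossible, since the subgroup $P\cong\Z^2\oplus(\Z/5)^2$ needs four generators.
\end{proof}

\end{document}
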